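# A LINEAR BOUND FOR THE STABLE EQUIVALENCE OF OPEN BOOK DECOMPOSITIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Giroux and Goodman, two open book decompositions of a 3-manifold with the same spin$^c$ structure are related by plumbing and deplumbing Hopf bands. We determine, up to a factor of four and an additive constant, how large the intermediate pages must be. The least possible bound on their first Betti numbers lies between $h$ and $4h+C$, where $h$ is the stable genus of the two associated Heegaard splittings and $C$ is universal. In particular, a fiber surface in $S^3$ with first Betti number $n$ can be reduced to a disk without ever exceeding $4n+C$. We also show that, after a number of plumbings linear in $h$, any two open books of a 3-manifold are related by Harer's twisting alone. In $S^3$, Stallings twists suffice.

*Key words and phrases:* open book decomposition, fibered link, Hopf plumbing, Stallings twist, Heegaard splitting.

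*2020 Mathematics Subject Classification:* 57K30, 57K33, 57K10, 57K20.

## Introduction

An *open book decomposition* $\mathcal F$ of a closed, connected, oriented 3-manifold $M$ is a fibration over the circle of the complement of a link, the *binding*, whose fibers are the interiors of Seifert surfaces, the *pages*. We call *size* of $\mathcal F$ the first Betti number of a page. Unlike the genus, the size determines the page up to finitely many possibilities.

Stallings [16] produced new open books from old ones by plumbing and by twisting. Harer [8] proved that plumbing and deplumbing Hopf bands, together with a more general twisting, relate any two open books of $M$, and he asked whether twisting can be omitted in $S^3$. Giroux and Goodman [7] showed that it can be omitted exactly when the two open books have the same spin$^c$ structure. Starting from the moves for Lefschetz fibrations found in [1], Piergallini and Zuddas [14] later replaced twisting by a local move, called $\partial U$.

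These theorems give no control on the pages met along the way. One cannot always simplify by deplumbing, as Melvin and Morton [13] showed in genus two. Moreover, Baader and Misev [2] found fiber surfaces of fixed size in $S^3$ that need arbitrarily many plumbings to become iterated plumbings of Hopf bands. So the size of a *common stabilization* of two open books is not bounded in terms of their sizes. This leaves the question whether the pages can be kept bounded when plumbings and deplumbings alternate. To our knowledge, no such bound was known even in $S^3$.

In this paper we answer that question. Let $h$ be the least genus of a common stabilization of the Heegaard splittings of two open books with the same spin$^c$ structure. We prove that the least $N$ such that they are related by plumbings and deplumbings within size $N$ satisfies
$$h\le N\le 4h+C,$$
with $C$ a universal constant (Theorem 4.1). Hence the known bounds for Heegaard splittings carry over to open books. For fibered links of size $n$ in $S^3$, Harer's conjecture holds within size $4n+C$, however complicated the monodromy is (Corollary 4.2).

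We also obtain a linear form of Harer's theorem. After $O(h)$ plumbings, any two open books of $M$ differ by twistings alone (Theorem 4.4). Every fiber surface of size $n$ in $S^3$ becomes an iterated plumbing of Hopf bands after $O(n)$ plumbings followed by Stallings twists (Theorem 4.5). The examples in [2] are built by Stallings twists, so these twists account for all of the unboundedness.

The proof places a punctured Heegaard surface inside a page, so that the gluing map of the splitting becomes a factor of the monodromy. The gluing map is then changed by one generator of a handlebody group at a time. Each change comes from one of finitely many local models, which we handle by a relative version of the argument of Giroux and Goodman. The changes of spin$^c$ structure are compensated with the move $\partial U$, as in [14]. They are all recorded in the motion of a single pair of holes, so the page does not grow.

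## 1. Open book decompositions and their moves

For a compact oriented surface $F$, we denote by $\operatorname{Mod}(F)$ its mapping class group relative to the boundary, and by $t_c$ the positive Dehn twist along a curve $c$. Products are composed from right to left. The letter $C$ stands for universal constants, not always the same.

We write $(F,\varphi)$ for the open book with reference page $F$ and monodromy $\varphi$. A cyclic permutation of the factors of $\varphi$ only changes the reference page. If $S\subset F$ is a subsurface and $\psi\in\operatorname{Mod}(S)$, then cutting the manifold along $S$ and regluing by $\psi$ turns $(F,\varphi)$ into $(F,\varphi\psi)$.

A *stabilization* is the plumbing of a positive or negative Hopf band along a proper arc in a page. It attaches a band at the ends of the arc and inserts $t_c^{\pm1}$ into the monodromy, where $c$ is the arc closed up through the band. It can be performed inside a thin ball around the arc, so the result is an open book of the same manifold. A *chain* is a finite sequence of isotopies, stabilizations and destabilizations. Its *length* is the number of stabilizations and destabilizations. Its *width* is the largest size that occurs in it.

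Two opposite pages of $\mathcal F$ form a Heegaard surface, whose genus is the size of $\mathcal F$. A half turn of the pages exchanges its sides by an isotopy. We denote by $h(\mathcal F,\mathcal F')$ the least genus in which the splittings of $\mathcal F$ and $\mathcal F'$ have isotopic stabilizations. It is finite by the Reidemeister–Singer theorem.

**Lemma 1.1.** *Every chain from $\mathcal F$ to $\mathcal F'$ has width at least $h(\mathcal F,\mathcal F')$.*

*Proof.* A stabilization of an open book stabilizes its Heegaard splitting, and the stabilization of a splitting is unique up to isotopy. So all the splittings along a chain of width $N$ become isotopic in genus $N$. $\square$

A vector field is *adapted* to $\mathcal F$ if it is positively transverse to the pages and positively tangent to the binding. Adapted fields form a convex set, which contains the Reeb fields of the Thurston–Winkelnkemper contact forms [18]. They determine the spin$^c$ structure $\mathfrak s_{\mathcal F}$.

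Suppose that a compact oriented surface $S\subset M$ lies in the interior of a page of $\mathcal F$ and of a page of $\mathcal F'$. We denote by
$$d_S(\mathcal F,\mathcal F')\in H^2(M,S)\cong H_1(M-S)$$
the first obstruction to joining adapted fields through nowhere zero fields that stay transverse to $S$. This class is additive, and it is natural when $S$ is made smaller. For $S$ empty we write $d(\mathcal F,\mathcal F')$. It vanishes if and only if $\mathfrak s_{\mathcal F}=\mathfrak s_{\mathcal F'}$, and the two Chern classes differ by twice its Poincaré dual.

**Theorem 1.2** ([7]). *Two open books of $M$ are joined by a chain if and only if $d(\mathcal F,\mathcal F')=0$.*

We now recall the move $\partial U$ of [1, 14]. Suppose that the monodromy of $\mathcal F$ is represented by a map fixing a disk $D\subset\operatorname{Int}F$ pointwise. Then $D$ sweeps out a solid torus, whose core $\kappa$ we call the *orbit* of $D$. The move makes two holes in $D$ and adds to the monodromy a positive twist around one hole and a negative twist around the other. We denote the result by $U_\kappa\mathcal F$, or simply $U\mathcal F$. If $D$ lies in a collar of $\partial F$ on which the monodromy is the identity, then $\kappa$ is a meridian of the binding and the move is a double stabilization.

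**Lemma 1.3.** *$U_\kappa\mathcal F$ is an open book of $M$ that agrees with $\mathcal F$ outside the solid torus. There is a universal sign $\varepsilon$ such that $d_S(\mathcal F,U_\kappa\mathcal F)=\varepsilon[\kappa]$ for every $S$ as above that misses the interior of the solid torus.*

*Proof.* The disk with two holes and two opposite twists is the page of the connected sum of two opposite Hopf links. Its outer boundary is an unknot with page framing zero. Hence the piece that replaces $D\times S^1$ is a solid torus with meridian $\partial D$, and the first assertion follows. The modification is always the same in the coordinates $D\times S^1$, so the formula holds for some universal integer $\varepsilon$.

To find $\varepsilon$, take the open book of $S^1\times S^2$ with annular page and trivial monodromy, whose Chern class is zero. Write the monodromy as $t_ct_{c'}^{-1}$, with $c,c'$ parallel to the two boundary components and $D$ between them. Then $\kappa$ generates $H_1(S^1\times S^2)$.

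The open book $U_\kappa\mathcal F$ bounds a Lefschetz fibration whose fiber is a four-holed sphere and whose vanishing cycles are the four boundary curves. Its total space $W$ is simply connected, and $H_2(W)\cong\mathbb Z$ is generated by the sum of the four 2-handles. By the formula in [14, Section 3], the Chern class takes on this generator the sum of the rotation numbers of the boundary curves. That sum is the Euler characteristic $-2$. The restriction $H^2(W)\to H^2(\partial W)$ is an isomorphism, so $\varepsilon=\pm1$. $\square$

Let $S_0\subset F$ be a connected subsurface containing $D$ in its interior. We denote by $K(S_0)$ the kernel of $\operatorname{Mod}(S_0-\operatorname{Int}D)\to\operatorname{Mod}(S_0)$. By the Birman exact sequence [5], an element $k\in K(S_0)$ drags $D$ along a loop, which determines $k$ up to powers of $t_{\partial D}$. We write $w(k)\in H_1(S_0)$ for the class of this loop. The *push* along a simple loop is $t_ct_{c'}^{-1}$, where $c$ and $c'$ bound an annulus around the loop that contains $D$. Inserting $k$ into the monodromy does not change $\mathcal F$, but it changes the class of the orbit by $\pm w(k)$.

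Finally, we need two cases of Harer's twisting, both of which preserve the page and the diffeomorphism type of $M$. A *Stallings twist* inserts $t_c^{\pm1}$, where $c$ lies in a page and bounds a disk in $M$ inducing the page framing. An *annulus twist* inserts $t_ct_{c'}^{-1}$, where $c$ and $c'$ lie in pages and cobound an annulus in $M$ inducing the page framings. We call both *twistings*.

## 2. Local moves

Let $S\subset M$ be a compact, connected, oriented surface with boundary. We say that $\mathcal F$ *carries* $S$ if $S$ lies in the interior of a page $F$, with matching orientation, and every component of $F-S$ meets $\partial F$. We then take $F$ as the reference page.

We use two results from contact topology.

- By Eliashberg [4], two overtwisted contact structures on a compact connected 3-manifold that agree near the boundary are isotopic relative to the boundary, provided that they are homotopic as plane fields relative to the boundary.
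- By the relative Giroux theorem of Honda, Kazez and Matić [9, Theorems 1.2 and 1.3], two partial open books supporting isotopic contact structures on a compact manifold with convex boundary become isotopic after positive stabilizations. See [3, 11] for recent treatments of the Giroux correspondence.

The next proof is that of [7], carried out in the complement of $S$.

**Proposition 2.1.** *Suppose that $\mathcal F$ and $\mathcal F'$ carry $S$ and that $d_S(\mathcal F,\mathcal F')=0$. Then, after stabilizations performed away from $S$, they are related by an isotopy that fixes $S$.*

*Proof.* Fix a Liouville form on $S$. Since every component of $F-S$ meets $\partial F$, it extends to a Liouville form on $F$, and likewise on $F'$. The Thurston–Winkelnkemper construction gives contact structures $\xi$ and $\xi'$ with adapted Reeb fields, which agree on a thickening $N$ of $S$. The boundary of $N$ is convex, with dividing set a copy of $\partial S$.

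The page $F$ is obtained from $S$ by attaching 1-handles. So $\mathcal F$ induces a partial open book supporting $\xi$ on the connected manifold $X=M-\operatorname{Int}N$, and the same holds for $\mathcal F'$. Conversely, gluing $N$ back turns a partial open book of $X$ into an open book of $M$ carrying $S$, and stabilizations into stabilizations. Isotopies of $X$ extend over a collar in $N$ to isotopies that fix $S$.

Since $d_S=0$, the plane fields $\xi$ and $\xi'$ are homotopic relative to $N$ outside a ball. A negative stabilization along a small boundary-parallel arc takes the connected sum with an overtwisted sphere, and changes the plane field by a fixed generator of $\pi_3(S^2)$ [7]. After a suitable positive number of these on each side, $\xi$ and $\xi'$ are overtwisted on $X$ and homotopic relative to $\partial X$. The two results quoted above complete the proof. $\square$

Fix a point $p\in\partial S$. A *tail* is an embedded arc in $F$ from $p$ to $\partial F$ that meets $S$ only at $p$. In a *chain with tails*, every open book carries $S$ and is equipped with a tail. Isotopies fix $S$ and move the tail along, while stabilizations take place away from $S$ and the tail.

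**Lemma 2.2.** *If $a$ and $a'$ are two tails for $\mathcal F$, then $(\mathcal F,a)$ and $(\mathcal F,a')$ are joined by a chain with tails.*

*Proof.* Suppose that the tails cross, and consider the crossing that comes last along $a'$. Following $a$ up to this point and then $a'$ gives a tail that can be made disjoint from $a$ away from $p$, and has fewer crossings with $a'$. By induction, we may assume that $a$ and $a'$ share a short initial segment and are otherwise disjoint.

Their remaining parts form a proper arc. Let $\gamma$ be a parallel copy of it that crosses the common segment once. Attach a band at the ends of $\gamma$, obtaining a surface $F^+$ in which $\gamma$ closes up to a curve $c$ disjoint from $S$. For one choice of sign, $t=t_c^{\pm1}$ takes $a$ to an arc that follows $a'$ and then runs along the band. Sliding its endpoint along $\partial F^+$ turns this arc into $a'$.

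Stabilizing along a copy of $\gamma$ just after the reference page gives $(F^+,\varphi t)$. Stabilizing just before it gives $(F^+,t\varphi)$. Moving $\gamma$ through the reference page is an isotopy between these open books, which fixes $S$ and induces $t$ on the page. Thus one stabilization, an isotopy and one destabilization replace $a$ by $a'$. $\square$

Let $E$ be a compact connected surface with boundary. Form the boundary sum $F\natural E$ at the end of a tail. It contains $S\natural E$, the union of $S$, $E$ and a band around the tail. For $\psi\in\operatorname{Mod}(S\natural E)$ put
$$\mathcal F[\psi]=(F\natural E,\varphi\psi).$$
Its manifold $M[\psi]$ is obtained by summing $M$ with the manifold of $(E,\mathrm{id})$, cutting along $S\natural E$ and regluing by $\psi$. By shrinking the tail, we can perform the sum at $p$. So $M[\psi]$ does not depend on $\mathcal F$ or on the tail.

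**Proposition 2.3.** *Suppose that $\mathcal F$ and $\mathcal F'$ carry $S$, are equipped with tails, and satisfy $d_S(\mathcal F,\mathcal F')=0$. Then there is a number $L$ such that, for all $E$ and $\psi$, the open books $\mathcal F[\psi]$ and $\mathcal F'[\psi]$ of $M[\psi]$ are joined by a chain of length $L$.*

*Proof.* Apply Proposition 2.1, keeping the stabilizations away from the tails. Then apply Lemma 2.2 to the two tails in the common stabilization. This gives a chain with tails from $\mathcal F$ to $\mathcal F'$, of some length $L$. The passage from $\mathcal F$ to $\mathcal F[\psi]$ only affects a neighborhood of $S$ and the tail, so it can be applied to the whole chain. $\square$

We call the replacement of $\mathcal F[\psi]$ by $\mathcal F'[\psi]$ a *local move*, with *model* $(\mathcal F,\mathcal F',S)$. We will use only finitely many models. Hence each local move will be realized by a chain of length at most $C$, along which the size grows by at most $C$.

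The obstruction $d_S$ will be removed by the following lemma.

**Lemma 2.4.** *Let $\mathcal F$ and $\mathcal F'$ carry $S_0$, and let their monodromies fix a disk $D\subset\operatorname{Int}S_0$. Assume that $H_1(M-S_0)$ is generated by push-offs of curves of $S_0$. Then we can insert elements of $K(S_0)$ into the monodromy of $\mathcal F'$, just before and just after the reference page, so that*
$$d_S(U\mathcal F,U\mathcal F')=0\qquad\text{for } S=S_0-\operatorname{Int}D.$$
*If the push-offs to one side generate, then an insertion on that side suffices.*

*Proof.* Both $U\mathcal F$ and $U\mathcal F'$ carry $S$. We may assume that the orbits $\kappa$ and $\kappa'$ agree near $D$, so that $\kappa'-\kappa$ is a cycle in $M-S_0$. By Lemma 1.3 and additivity, $d_S(U\mathcal F,U\mathcal F')$ is the image of
$$d_{S_0}(\mathcal F,\mathcal F')+\varepsilon[\kappa'-\kappa]\in H_1(M-S_0).\tag{1}$$
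Inserting $k$ on one side changes $\kappa'$ by the push-off of $\pm w(k)$ to that side. Since $w$ is onto, we can make (1) vanish. $\square$

## 3. Open books from Heegaard splittings

Let $P\subset S^3$ be the boundary sum of a positive and a negative Hopf band. A collar of its outer boundary is an unknotted, untwisted annulus. Plumb two copies of $P$ along cocores of their positive bands. The result is an iterated plumbing of four Hopf bands, which we denote by $F_1$. It contains the plumbing $T$ of the two annuli, that is, a Heegaard torus of $S^3$ with a disk removed. We stretch $T$ so that it reaches $\partial F_1$ along an arc.

Attach $g$ copies of $(F_1,T)$ to a disk $\Delta$ along these arcs. We get an open book $(F_g,\varphi_g)$ of $S^3$ of size $4g$, with $\varphi_g$ the identity on $\Delta$. Its page contains
$$\Sigma_g=\Delta\cup T_1\cup\dots\cup T_g.$$
Adding a disk to $\Sigma_g$ gives a Heegaard surface of $S^3$, with a handlebody $H_g$ on its negative side and a handlebody $H'_g$ on its positive side. Let $a_i,b_i\subset T_i$ be the standard curves bounding disks in $H_g$ and $H'_g$, respectively.

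Fix a disk $D\subset\operatorname{Int}\Delta$, and put $G_g=\operatorname{Mod}(\Sigma_g-\operatorname{Int}D)$ and $K_g=K(\Sigma_g)$. Extend the elements of $G_g$ by the identity to the closed Heegaard surface. For $\psi\in G_g$ define
$$\mathcal O_g(\psi)=U(F_g,\varphi_g\psi).$$
This is an open book of size $4g+2$ of the manifold $M_\psi=H_g\cup_\psi H'_g$. Its image under an orientation-preserving diffeomorphism $M_\psi\to M$ will be called a *standard open book of rank $g$*. We say that it is *based on* the image of the splitting $(H_g,H'_g)$.

**Proposition 3.1.** *Let $\mathcal F$ have size $n$, let $\kappa$ be any orbit, and let $g\ge n$. Then $U_\kappa\mathcal F$ is joined to a standard open book, based on the genus $g$ stabilization of the splitting of $\mathcal F$, by a chain of length at most $Cg$ and width at most $4g+C$.*

*Proof.* We first fix two models. Let $S_0$ be an annulus or a one-holed torus, put $r=b_1(S_0)$, and let $Y$ be the manifold of $(S_0,\mathrm{id})$. The Heegaard surface of this open book has genus $r$ and contains $S_0$. Choose $\sigma\in G_r$ and a diffeomorphism $M_\sigma\cong Y$ that matches the splittings. Any two disks in a closed connected surface are isotopic. So we can arrange that $S_0$ lies in $\Sigma_r\subset\partial H_r$ and contains a subdisk of $\Delta$ that includes $D$ and reaches the boundary of the page.

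After shrinking $S_0$ slightly, both $(S_0,\mathrm{id})$ and $(F_r,\varphi_r\sigma)$ carry it, with tails in this subdisk. The complement of $S_0$ is a product, so the positive push-offs generate $H_1(Y-S_0)$. By Lemma 2.4, after composing $\sigma$ with an element of $K(S_0)$, the pair
$$U(S_0,\mathrm{id}),\qquad U(F_r,\varphi_r\sigma)$$
is the model of a local move.

Now write $\mathcal F=(F,\varphi)$, and decompose $F$ as a central disk containing $D$ with annuli and one-holed tori $S_1,\dots,S_m$ attached along arcs. For $i=1,\dots,m$, apply the local move to the union of $S_i$ with a part of the central disk containing $D$. Here $E$ is the rest of the current page, and $\psi$ is the current monodromy without the two twists inside $D$.

The $i$-th step replaces $S_i$ by $b_1(S_i)$ copies of $F_1$. It multiplies the monodromy on the left by a copy $\varphi^{(i)}\sigma^{(i)}$ of $\varphi_r\sigma$. For $i<j$, the factors $\varphi^{(i)}$ and $\sigma^{(j)}$ have disjoint supports. So the final result is
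$$\mathcal O_n(\sigma^{(m)}\cdots\sigma^{(1)}\varphi).$$

For $\varphi=\mathrm{id}$, this is based on the connected sum of the splittings of the $(S_i,\mathrm{id})$. That is the splitting of $(F,\mathrm{id})$, with $F\subset\Sigma_n$ one of its two pages. Regluing along $F$ by $\varphi$ shows that in general it is based on the splitting of $\mathcal F$.

A third model consists of the trivial open book of $S^3$ and $(F_1,\varphi_1)$, with $S$ a disk. Its local move replaces $\mathcal O_j(\psi)$ by $\mathcal O_{j+1}(\psi)$, which is based on the stabilized splitting. Apply it $g-n$ times. In all we have used at most $g$ local moves, each starting at size at most $4g+2$. $\square$

Let $A_g$ and $B_g$ be the subgroups of $G_g$ consisting of the classes that extend over $H_g$ and $H'_g$, respectively. Both contain $K_g$. For $x\in A_g$ and $y\in B_g$, the extensions of $x$ and $y^{-1}$ give a diffeomorphism $M_{y\psi x}\to M_\psi$, well defined up to isotopy and compatible with products. We use it to regard $\mathcal O_g(y\psi x)$ as an open book of $M_\psi$.

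Conversely, any two standard open books based on isotopic splittings, with the sides matched, have the form $\mathcal O_g(\psi)$ and $\mathcal O_g(y\psi x)$ up to isotopy. Indeed, we can make the splittings coincide, together with the two distinguished disks in the Heegaard surface. The parametrizations of the handlebodies then differ by elements of $A_g$ and $B_g$.

For $g\ge2$, let $R_i\subset\Sigma_g$ be the union of $T_i$, $T_{i+1}$ and a part of $\Delta$ containing $D$, cut off by a single arc. It is a copy of $\Sigma_2$.

**Lemma 3.2.** *There is a finite set $\mathcal A\subset A_2$ whose copies in $R_1,\dots,R_{g-1}$ generate $A_g/K_g$ for every $g\ge2$. There is a similar set $\mathcal B\subset B_2$.*

*Proof.* The quotient $A_g/K_g$ is the subgroup of $\operatorname{Mod}(\Sigma_g)$ that extends over $H_g$. View $\Sigma_g$ as a disk with $g$ holes, each filled by a one-holed torus, called a *knob*.

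By Suzuki [17], the mapping class group of $H_g$ is generated by a cyclic permutation of the knobs and five maps supported in the sum of the first two knobs. These are a half turn of a knob, a twist along a meridian, an exchange of the two knobs, and two handle slides. Let $\mathcal A$ consist of these five maps, the twists around the two knobs, and the pushes of the second knob along $a_1$ and $b_1$. Let $\Gamma$ be the subgroup generated by the copies of $\mathcal A$.

The group $\Gamma$ contains all the framed braids of the knobs. These include the cyclic permutation and the twist along $\partial\Sigma_g$. By Suzuki's theorem and the Birman exact sequence, it remains to show that $\Gamma$ contains the pushes of the boundary of $\Sigma_g$ along the $a_i$ and $b_i$. Conjugating by braids, we may take $i=1$.

View $\Sigma_g$ as a torus with two holes, one being its boundary and the other being filled by the part containing knobs $2,\dots,g$. Up to twists around the holes, pushing one hole along $a_1$ or $b_1$ is inverse to pushing the other. The latter is a framed braid of $g-1$ knobs on a one-holed torus. Such braids are generated by planar framed braids and by the pushes of a single knob along $a_1$ and $b_1$, so they lie in $\Gamma$. The proof for $B_g$ is the same. $\square$

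Let $\alpha_i,\beta_i\in K_g$ be the pushes of $D$ along standard generating loops that run around $a_i$ and $b_i$.

**Lemma 3.3.** *For each of the following pairs $(x,y)$ and every $\psi\in G_g$, the open books $\mathcal O_g(\psi)$ and $\mathcal O_g(y\psi x)$ are joined by a chain of length at most $C$, where $g\ge2$:*

(a) *for each copy $z$ of an element of $\mathcal A$, a suitable pair with $x\in K_gz$ and $y\in K_g$, and symmetrically for $\mathcal B$;*

(b) *the pairs $(\alpha_i,1)$ and $(1,\beta_i)$;*

(c) *the pairs $(k,1)$, where $k$ is conjugate in $G_g$ to $t_{\partial D}$ or to a commutator of two of the $\alpha_i,\beta_j$.*

*Proof.* Suppose that $x$ and $y$ are supported in some $R_i$, which we identify with $\Sigma_2$. Write $F_g=F_2\natural E$ and $\varphi_g=\varphi_2\varphi_E$. The open books
$$\mathcal F=(F_2,\varphi_2),\qquad \mathcal F'=(F_2,x\varphi_2y)$$
both carry $\Sigma_2$ in $S^3$, where $M_{yx}$ is identified with $S^3$ as above. Since $\varphi_E$ commutes with $y$, we have
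$$(U\mathcal F)[\varphi_E\psi]=\mathcal O_g(\psi),\qquad (U\mathcal F')[\varphi_E\psi]=\mathcal O_g(y\psi x).$$
The resulting identification of $M_{y\psi x}$ with $M_\psi$ is the one fixed above. So it suffices to make the class (1) vanish in
$$H_1(S^3-\Sigma_2)=H_1(H_2)\oplus H_1(H'_2).$$

This group is generated by push-offs of curves of $\Sigma_2$. Applying Lemma 2.4 to $(x,y)=(z,1)$ or $(1,z)$ proves (a). For (b), the open books $\mathcal F$ and $\mathcal F'$ coincide, and their orbits differ by a meridian of $H_2$ pushed into $H_2$, or by a meridian of $H'_2$ pushed into $H'_2$. Hence (1) is zero.

In case (c), $k$ is supported in a subsurface $S_0\supset D$ of genus two with connected boundary, and $w(k)=0$ in $H_1(S_0)$. By (1), the open books $U(S_0,\mathrm{id})$ and $U(S_0,k)$ form a model. Since $\partial S_0$ is connected, we can write $F_g=S_0\natural E$. Extending the model by $\varphi_g\psi$ gives $\mathcal O_g(\psi)$ and $\mathcal O_g(\psi k)$.

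Up to diffeomorphism, we have used finitely many models, all independent of $g$ and $\psi$. $\square$

**Proposition 3.4.** *Two standard open books of rank $g\ge2$, based on isotopic splittings and having the same spin$^c$ structure, are joined by a chain of width at most $4g+C$.*

*Proof.* Write them as $\mathcal O_g(\psi)$ and $\mathcal O_g(y\psi x)$. The operations of Lemma 3.3 hold for every $\psi$, and each begins and ends at size $4g+2$. So any sequence of them and their inverses has width at most $4g+C$. By Theorem 1.2, they preserve the spin$^c$ structure.

By Lemmas 3.2 and 3.3(a), we may assume that $x,y\in K_g$. Since $K_g$ is normal in $G_g$, we have $y\psi x=\psi k$ with $k\in K_g$. The two open books are now obtained from the same one by the move $\partial U$, along orbits that differ by $\pm w(k)$. By Lemma 1.3, $w(k)$ vanishes in $H_1(M_\psi)$. Therefore
$$w(k)=\sum_i m_i[a_i]+\psi_*^{-1}\Big(\sum_i n_i[b_i]\Big)$$
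for some integers $m_i,n_i$.

By Lemma 3.3(b), we can replace $\psi$ by
$$\Big(\prod_i\beta_i^{n_i}\Big)\,\psi\,\Big(\prod_i\alpha_i^{m_i}\Big)=\psi k',$$
where $w(k')=w(k)$. The kernel of $w$ is normally generated by $t_{\partial D}$ and the commutators of the $\alpha_i,\beta_j$. So Lemma 3.3(c) takes $\psi k'$ to $\psi k$. $\square$

## 4. The equivalence results

**Theorem 4.1.** *There is a universal constant $C$ with the following property. Let $\mathcal F$ and $\mathcal F'$ be open book decompositions of a closed, connected, oriented 3-manifold $M$, and put $h=h(\mathcal F,\mathcal F')$.*

*If $\mathfrak s_{\mathcal F}=\mathfrak s_{\mathcal F'}$, then they are related by isotopies, stabilizations and destabilizations through open books of size at most $4h+C$. Every such sequence reaches size at least $h$.*

*If the spin$^c$ structures differ, the same upper bound holds after an initial move $\partial U$.*

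*Proof.* The lower bound is Lemma 1.1. For the upper bound, let $\kappa'$ be a meridian of the binding of $\mathcal F'$. If the spin$^c$ structures agree, let $\kappa$ be a meridian of the binding of $\mathcal F$. For meridians, the move $\partial U$ is a double stabilization. If they differ, choose $\kappa$ with $\varepsilon[\kappa]=d(\mathcal F,\mathcal F')$. This is possible because the homology of the page surjects onto $H_1(M)$. In both cases, $U_\kappa\mathcal F$ and $U_{\kappa'}\mathcal F'$ have the same spin$^c$ structure.

Apply Proposition 3.1 to both, with $g=\max\{h,2\}$. The resulting standard open books are based on isotopic splittings. The sides can be matched, because the sides of the splitting of an open book are exchanged by an isotopy. Proposition 3.4 completes the chain. $\square$

**Corollary 4.2.** *Every fiber surface in $S^3$ with first Betti number $n$ can be reduced to a disk by plumbing and deplumbing Hopf bands, through fiber surfaces with first Betti number at most $4n+C$.*

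*On any $M$, two open books of size at most $n$ with the same spin$^c$ structure are joined by a chain of width at most $14n+C$.*

*Proof.* By Waldhausen [19], $S^3$ has a unique splitting of each genus, so $h=n$ in the first case. By Johnson [10], two splittings of genera $p\ge q$ of a closed orientable 3-manifold have a common stabilization of genus at most $\frac32p+2q$. This gives $h\le\frac72n$ in the second case. $\square$

Only the second assertion of this corollary relies on the preprint [10]. For irreducible non-Haken manifolds, a linear bound also follows from the earlier theorem of Rubinstein and Scharlemann [15], which gives $h\le13n$.

We now turn to twistings. The group $A_g$ acts on $\pi_1(H_g)$, based in the disk complementary to $\Sigma_g$. Let $A_g^+$ be the subgroup that acts with determinant one on $H_1(H_g)$, and define $B_g^+$ similarly.

**Lemma 4.3.** *For $g\ge2$, the group $A_g^+$ is generated by the pushes $\alpha_i,\beta_i$, the twists along curves bounding disks in $H_g$, and the slides $t_{b_j}t_c^{-1}$. Here $c$ is a band sum of $a_i$ and $b_j$, with $i\ne j$, along an arc that passes once from $T_i$ through $\Delta$ to $T_j$.*

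*Proof.* The slides move one foot of the $i$-th handle over the $j$-th handle. They induce the left and right Nielsen transvections, which generate the automorphisms of determinant one [6]. The group $K_g$ is generated by the pushes and $t_{\partial D}$. So it remains to consider an element of $A_g/K_g$ acting trivially on $\pi_1(H_g)$.

By Luft [12], a mapping class of $H_g$ inducing an inner automorphism is a product of disk twists. Modulo disk twists, our element therefore pushes the boundary of $\Sigma_g$ along a loop. That loop is central in $\pi_1(H_g)$, hence trivial there, so it is a product of conjugates of the $a_i^{\pm1}$. The corresponding pushes, and the twist along $\partial\Sigma_g$, are products of disk twists. $\square$

**Theorem 4.4.** *Let $\mathcal F$ and $\mathcal F'$ be any two open book decompositions of $M$, and put $h=h(\mathcal F,\mathcal F')$. After at most $C(h+1)$ stabilizations of each, they are related by twistings and diffeomorphisms.*

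*Proof.* Put $g=\max\{h,2\}$. By Proposition 3.1, applied with meridians as orbits, chains of length at most $C(h+1)$ take $\mathcal F$ and $\mathcal F'$ to $\mathcal O_g(\psi)$ and $\mathcal O_g(y\psi x)$. A half turn of a knob has determinant $-1$. So, after at most two applications of Lemma 3.3(a), we may assume that $x\in A_g^+$ and $y\in B_g^+$.

Multiplication on the right by a generator of Lemma 4.3 is a twisting:

- a disk twist is a Stallings twist;
- a push is an annulus twist, along an annulus in the Heegaard surface;
- a slide is an annulus twist, because $b_j$, $c$ and $a_i$ bound a pair of pants, which becomes an annulus in $H_g$ when $a_i$ is capped by its disk.

The same holds for multiplication on the left by the generators of $B_g^+$. Thus $\mathcal F$ and $\mathcal F'$ are related by twistings and at most $C(h+1)$ stabilizations and destabilizations.

It remains to reorder the moves. Suppose that an open book admits a stabilization and a second move, which is another stabilization or a twisting. Place the arc of the first move in a page not used by the second, with its endpoints away from those of any other arc. The moves then take place in disjoint regions and commute. In particular, the curves of a twisting remain on pages, with the same framings and the same disk or annulus in $M$. Hence all stabilizations can be moved to the beginning of the sequence and all destabilizations to the end, without changing their number. $\square$

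**Theorem 4.5.** *After at most $C(n+1)$ Hopf plumbings, every fiber surface in $S^3$ with first Betti number $n$ can be transformed by Stallings twists into a surface obtained from a disk by plumbing Hopf bands.*

*Proof.* Put $g=\max\{n,2\}$. By Waldhausen's theorem and the first step of the previous proof, a chain of length at most $C(n+1)$ takes the given open book to $\mathcal O_g(yx)$, with $x\in A_g^+$ and $y\in B_g^+$.

Under the identification $M_{yx}\cong S^3$, the copy of $\Sigma_g$ between the factors $x$ and $y$ is the standard one, with its standard parametrization. We claim that inserting a generator of $A_g^+$ or its inverse at this place can be done by Stallings twists.

For disk twists this is clear. The two curves of a push $\alpha_i$ or $\beta_i$ bound disjoint disks in $H_g$ or $H'_g$. For a slide, $c$ is the connected sum of the unknots $a_i$ and $b_j$, and its page framing is zero. So we can first twist along $c$. The curve $b_j$ bounds a disk in $H'_g$ that misses $c$, so we can then twist along $b_j$. This proves the claim, and the same argument applies to $B_g^+$.

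After each insertion, the open book is again of the form $\mathcal O_g(y'x')$ with $x'\in A_g^+$ and $y'\in B_g^+$. So we can cancel $x$ and $y$ one generator at a time and reach $\mathcal O_g(1)$, which is an iterated plumbing of $4g+2$ Hopf bands. Reordering the moves as before replaces $\mathcal O_g(1)$ by a stabilization of it, which is still an iterated plumbing. $\square$

## 5. Final remarks

**Width and length.** The reordering argument turns a chain of length $L$ into a common stabilization with at most $L$ plumbings on each side. By [2], the length of the chains in Corollary 4.2 therefore cannot be bounded in terms of $n$. For the same reason, the Stallings twists cannot be omitted from Theorem 4.5. In our construction, the unbounded length comes only from the words used in Proposition 3.4.

**The constants.** The constant $C$ is determined by finitely many chains provided by Proposition 2.3, and we have not computed it. The factor $4$ is the size of $F_1$, and we do not claim that it is optimal. In particular, we do not know whether width $n+C$ suffices in $S^3$.

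**Positive stabilizations.** Our chains use Hopf bands of both signs, and they pass through overtwisted contact structures. They give no bound for Giroux's theorem, in which only positive bands are allowed. We do not know whether two open books supporting the same tight contact structure are joined by a chain of positive stabilizations and destabilizations whose width is bounded in terms of their sizes.
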